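\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amscd,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title{The classification of profinite Heegaard splittings}
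\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A profinite Heegaard splitting is determined by its genus, its fundamental group and its fundamental class, and we find exactly which triples occur. Consequently, all Heegaard splittings of a given genus of a closed, oriented $3$-manifold have the same profinite completion, and rank equals genus in the profinite category. A finitely generated, orientable, profinite Poincar\'e duality group of dimension three has a Heegaard splitting if and only if its Euler characteristics vanish.
\end{abstract}

The finite quotients of $\pi_1M$ are now known to say a great deal about a closed, orientable 3-manifold $M$. Wilton and Zalesskii showed that the profinite completion $\wh{\pi_1M}$ detects the geometry of $M$ \cite{WZ17}, as well as its Kneser--Milnor and JSJ decompositions \cite{WZ19}. For hyperbolic $M$, Liu proved that it determines $M$ up to finite ambiguity \cite{Liu}, and Xu has recently removed the ambiguity \cite{Xu}. The arguments of \cite{WZ19} rest on the fact that, for aspherical $M$, the group $\wh{\pi_1M}$ is a profinite $PD^3$ group.

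These results do not address the remaining classical decomposition, the Heegaard splitting. Nor do they say how closely a general profinite $PD^3$ group resembles a 3-manifold group. Since the closed, orientable 3-manifold groups are precisely the discrete groups that have Heegaard splittings, both issues are contained in the following question.

\begin{question}\label{Main question}
Which profinite groups have Heegaard splittings, and how many splittings do they have?
\end{question}

We make this precise by following Stallings \cite{Stallings} and Jaco \cite{Jaco}, who encode a Heegaard splitting as a pair of epimorphisms from a surface group to a free group. Fix $g\geq 1$. Let $\Pi$ be the profinite completion of the fundamental group of the closed, oriented surface of genus $g$, let $[\Pi]\in H_2(\Pi,\wh\Z)$ be its fundamental class, and let $F$ be the free profinite group of rank $g$. A \emph{profinite Heegaard splitting} of genus $g$ is a pair of epimorphisms $\alpha,\beta:\Pi\to F$. An \emph{equivalence} of splittings is an automorphism of $\Pi$ that fixes $[\Pi]$ and carries one ordered pair of kernels to the other. A splitting has a \emph{fundamental group}
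\[
G=\Pi/(\ker\alpha\cdot\ker\beta)
\]
and a \emph{fundamental class} $\tau\in H_3(G,\wh\Z)$, defined in \S\ref{ss: class}. For the completion of a Heegaard splitting of $M$, these are $\wh{\pi_1M}$ and the image of $[M]$.

This paper answers Question \ref{Main question} completely. The first theorem says that there are no other invariants.

\begin{letterthm}\label{introthm: uniqueness}
Consider two profinite Heegaard splittings of the same genus, with fundamental groups $G_1,G_2$ and fundamental classes $\tau_1,\tau_2$. Every isomorphism $G_1\to G_2$ that takes $\tau_1$ to $\tau_2$ is induced by an equivalence of the splittings.
\end{letterthm}

The second theorem says which values the invariants take. We write $d(G)$ for the least number of topological generators of $G$.

\begin{letterthm}\label{introthm: existence}
Let $G$ be a profinite group and let $\tau\in H_3(G,\wh\Z)$. There is a profinite Heegaard splitting of genus $g$ with fundamental group $G$ and fundamental class $\tau$ if and only if $d(G)\leq g$ and, for every finite simple $G$-module $V$:
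\begin{enumerate}[(i)]
\item\label{item: orders} $H^1(G,V)$ and $H_1(G,V)$ have the same order; and
\item\label{item: cap} cap product with $\tau$ is an injection $H^2(G,V)\to H_1(G,V)$.
\end{enumerate}
\end{letterthm}

Conditions (\ref{item: orders}) and (\ref{item: cap}) do not involve the genus. This has the following consequence for 3-manifolds.

\begin{lettercor}\label{introcor: manifolds}
Let $M$ be a closed, connected, oriented 3-manifold other than $S^3$, and let $d=d(\wh{\pi_1M})$.
\begin{enumerate}[(a)]
\item Any two Heegaard splittings of $M$ of the same genus have equivalent profinite completions.
\item The least genus of a profinite Heegaard splitting with fundamental group $\wh{\pi_1M}$ is $d$.
\item The completion of every Heegaard splitting of $M$ of genus greater than $d$ is equivalent to a stabilization.
\end{enumerate}
\end{lettercor}
\begin{proof}
Part (a) is a case of Theorem \ref{introthm: uniqueness}. Since $M$ has some Heegaard splitting, $\wh{\pi_1M}$ and the image of $[M]$ satisfy (\ref{item: orders}) and (\ref{item: cap}). By Theorem \ref{introthm: existence} they are realized in every genus $g\geq d$, which gives (b). Stabilization preserves the fundamental group and class (see \S\ref{ss: class}), so (c) now follows from Theorem \ref{introthm: uniqueness}.
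\end{proof}

All three statements fail before completion. Two splittings of genus $g$ may need $g$ stabilizations to become isotopic \cite{HTT}. Waldhausen asked whether the rank of $\pi_1M$ equals the Heegaard genus; this fails for some Seifert fibred manifolds \cite{BZ}, and by an arbitrarily large amount for hyperbolic ones \cite{Li}. In these examples a splitting of minimal genus becomes stabilized on completion. For hyperbolic $M$, Corollary \ref{introcor: manifolds} and \cite{WZ17,Xu} show that, orientations aside, a completed Heegaard splitting remembers the manifold and the genus, and nothing else.

Wall asked whether every discrete $PD^3$ group is a 3-manifold group (see \cite{Wall}). In the orientable case this amounts to asking for a Heegaard splitting, and our theorems settle the profinite form of that problem. By an \emph{orientable profinite $PD^3$ group} we mean a profinite group $G$ that is $PD^3$ at every prime $p$ dividing its order, and acts trivially on each $H^3(G,\Z_p[[G]])\cong\Z_p$. We write $\chi(G,V)=\sum_i(-1)^i\dim H^i(G,V)$.

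\begin{letterthm}\label{introthm: PD3}
A finitely generated, orientable profinite $PD^3$ group $G$ has a Heegaard splitting if and only if $\chi(G,V)=0$ for every finite simple module $V$. It then has exactly one, up to equivalence, for each generator $\tau$ of $H_3(G,\wh\Z)$ and each genus $g\geq d(G)$.

Conversely, the fundamental group $G$ of a profinite Heegaard splitting is an orientable $PD^3$ group at $p$ if and only if $H^i(G,\Z_p[[G]])=0$ for $i=0,1$.
\end{letterthm}

In concrete terms, such a group has a presentation $\langle t_1,\ldots,t_g\mid r_1,\ldots,r_g\rangle$ with $g=d(G)$, whose relators satisfy an identity $[u_1,r_1]\cdots[u_g,r_g]=1$ in which the $u_i$ and $r_i$ together generate the free group. This may be compared with Demushkin's one-relator normal form for pro-$p$ groups in dimension two \cite{Labute}. The hypothesis on Euler characteristics is not automatic (Example \ref{eg: Euler}). We also show that the profinite completion of every orientable discrete $PD^3$ group has a Heegaard splitting, whether or not the group is good (Corollary \ref{cor: discrete}).

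The closest earlier work is that of Sawin and Wood \cite{SW}, who determined the closure of the set of completed 3-manifold groups in a space of profinite groups. Conditions (\ref{item: orders}) and (\ref{item: cap}) are theirs; the closure is cut out by these together with some parity conditions. Their theorem provides approximating manifolds, with no bound on the genus. Theorem \ref{introthm: existence} realizes the group itself, in the least possible genus, and no parity condition appears (Example \ref{eg: parity}). Birman, Johnson and Putman \cite{BJP} classified the images of Heegaard splittings in first homology. Our use of the relation module is modelled on Turaev's description of the pairs $(\pi_1X,[X])$ for Poincar\'e 3-complexes $X$ \cite{Turaev90}.

We should also say what is not proved. The equivalences that we construct are not shown to be limits of mapping classes, so we do not decide whether double cosets of the handlebody group are separable. Wall's question about discrete groups is not resolved here, and we do not treat non-trivial orientation characters.

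The proofs view a splitting as an epimorphism from $\Pi$ onto the fibre product $F\times_GF$. A counting formula shows that an epimorphism from $\Pi$ is determined, up to automorphisms, by the image of $[\Pi]$. The second homology of the fibre product can be written down in terms of the relation module of $G$, and this turns Theorem \ref{introthm: uniqueness} and most of Theorem \ref{introthm: existence} into linear algebra. The remaining difficulty is that linear algebra only realizes $G$ up to a perfect kernel. We remove that kernel by a second count, which uses two consequences of the classification of finite simple groups.

\section{Preliminaries on profinite groups}

Subgroups of profinite groups are closed, homomorphisms and cocycles are continuous, and generation is topological. We write $[a,b]=aba^{-1}b^{-1}$, $R'=[R,R]$ and $H_n(G)=H_n(G,\wh\Z)$. Modules are profinite left modules, so simple modules are finite. For a finite module $U$ we put $U^*=\Hom(U,\Q/\Z)$; then $H_n(G,U)^*=H^n(G,U^*)$. When two groups come with maps to $G$, a homomorphism between them is \emph{over $G$} if it commutes with those maps. Our general references are \cite{RZ,NSW}.

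\subsection{Free groups and chief factors}

Fix a basis $t_1,\ldots,t_g$ of $F$. Gasch\"utz's lemma and the Hopf property of finitely generated profinite groups \cite[\S2.5]{RZ} give the following.

\begin{lemma}\label{lem: Gaschutz}
Any two epimorphisms from $F$ onto a profinite group differ by an automorphism of $F$.
\end{lemma}

Every subgroup $R$ of $F$ has cohomological dimension at most one. In particular, Hopf's formula $H_2(R/N)=(N\cap R')/[N,R]$ holds for every normal subgroup $N$ of $R$. We shall also use a standard form of the Chinese remainder theorem.

\begin{lemma}\label{lem: CRT}
Let $B$ be a normal subgroup of a profinite group $X$. Let $N_j\leq B$ be distinct normal subgroups of $X$ such that each $B/N_j$ is a non-abelian minimal normal subgroup of $X/N_j$. Then $B'\to\prod_jB/N_j$ is surjective.
\end{lemma}
\begin{proof}
By compactness we may assume that the family is finite. For $j\neq k$, the subgroup $N_j$ maps onto the perfect group $B/N_k$. Hence so does an iterated commutator of all the $N_j$ with $j\neq k$, and this lies in their intersection. Thus $B$ maps onto the product. The product is perfect, so $B'$ maps onto it as well.
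\end{proof}

The next theorem contains the only facts we need that depend on the classification of finite simple groups. The first is due to Detomi and Lucchini \cite{DL}. They state it for a random generating tuple of $L/S$, but by Gasch\"utz's argument the number of generating lifts is the same for every tuple. The second is read off from the list of Schur multipliers \cite[\S6.1]{GLS}.

\begin{theorem}\label{thm: CFSG}
Let $L$ be a finite group with a unique minimal normal subgroup $S$, and suppose that $S$ is non-abelian.
\begin{enumerate}[(a)]
\item If $d(L)\leq g$, then at least half of the $|S|^g$ lifts of any generating $g$-tuple of $L/S$ generate $L$.
\item $|S|\geq 4|H_2(S)|$.
\end{enumerate}
\end{theorem}

\subsection{The fundamental class of a splitting}\label{ss: class}

Write
\[
\Pi=\langle x_1,y_1,\ldots,x_g,y_g\mid [x_1,y_1]\cdots[x_g,y_g]\rangle .
\]
The \emph{standard} epimorphism $\beta_0:\Pi\to F$ sends $x_i\mapsto t_i$ and $y_i\mapsto 1$. Its kernel is normally generated by the $y_i$.

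For a homomorphism $f:X\to Y$, let $H_n(f)$ denote the homology of the mapping cone of the induced map of bar complexes, so that there is an exact sequence
\[
H_n(X)\to H_n(Y)\to H_n(f)\to H_{n-1}(X)\to H_{n-1}(Y).
\]
Let $(\alpha,\beta)$ be a splitting with fundamental group $G$. There are epimorphisms $\rho_\alpha,\rho_\beta:F\to G$ such that $\rho_\alpha\alpha=\rho_\beta\beta$ is the quotient map. The pair $(\alpha,\rho_\beta)$ induces a map $H_3(\beta)\to H_3(\rho_\alpha)$. Since $H_2(F)=H_3(F)=0$, we obtain
\begin{equation}\label{eqn: class}
H_2(\Pi)\cong H_3(\beta)\longrightarrow H_3(\rho_\alpha)\cong H_3(G).
\end{equation}

\begin{definition}
The \emph{fundamental class} of $(\alpha,\beta)$ is the image of $[\Pi]$ under (\ref{eqn: class}).
\end{definition}

For a Heegaard splitting $M=H_\alpha\cup_\Sigma H_\beta$, with $\Sigma$ oriented as $\partial H_\beta$, the corresponding topological map is
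\[
H_2(\Sigma)\cong H_3(H_\beta,\Sigma)\to H_3(M,H_\alpha)\cong H_3(M),
\]
which takes $[\Sigma]$ to $[M]$. By naturality, the fundamental class of the completed splitting is the image of $[M]$.

The \emph{stabilization} of $(\alpha,\beta)$ is the splitting of genus $g+1$ in which $\alpha$ and $\beta$ keep their values on the old generators, and send $(x_{g+1},y_{g+1})$ to $(1,t_{g+1})$ and $(t_{g+1},1)$ respectively. Killing the new generators gives a map from the new diagram to the old one. It has degree one on the surface group and induces an isomorphism of fundamental groups, so it preserves the fundamental class.

\section{Epimorphisms from surface groups}

In this section we prove the analogue of Lemma \ref{lem: Gaschutz} for $\Pi$. For a discrete surface group mapping onto a fixed finite group, the corresponding statement holds once the genus is large enough \cite{Livingston,DT}. In the profinite setting no restriction on the genus is needed.

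We start with a relative Frobenius formula. For trivial $\omega$ it is due to Turaev \cite{Turaev09}.

\begin{lemma}\label{lem: Frobenius}
Let $1\to N\to E\to Q\to 1$ be an extension of finite groups, let $\omega:H_2(E)\to\C^\times$ be a character, and let $f:\Pi\to Q$ be an epimorphism. Then the sum of $\omega(h_*[\Pi])$ over all lifts $h:\Pi\to E$ of $f$ depends on $f$ only through $f_*[\Pi]\in H_2(Q)$.
\end{lemma}
\begin{proof}
Regard $\omega$ as a class in $H^2(E,\C^\times)$, and let $\mathcal{B}$ be the corresponding twisted group algebra, with basis $\{u_e\}_{e\in E}$ and $u_1=1$. For a homomorphism $h:\Pi\to E$, the product $\prod_i[u_{h(x_i)},u_{h(y_i)}]$ is the scalar $\omega(h_*[\Pi])$. The algebra $\mathcal{B}$ is graded by $Q$. Its identity component $\mathcal{B}_1$ is a twisted group algebra of $N$, and hence is a product of matrix algebras $\End(U_\chi)$. Let $\epsilon_\chi$ be their central idempotents, which $Q$ permutes, and let $d_\chi=\dim U_\chi$.

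For $q,q'\in Q$, let $\kappa(q,q')$ be the sum of $[u_e,u_{e'}]$ over all lifts $e,e'$ of $q,q'$. The sum in the statement is the coefficient of $1$ in
\[
T=\prod_i\kappa(f(x_i),f(y_i))\in\mathcal{B}_1,
\]
which equals $|N|^{-1}\sum_\chi d_\chi\tr(T|U_\chi)$. If $a,b$ are basis elements of degrees $q,q'$, then
\begin{equation}\label{eqn: kappa}
\kappa(q,q')=\sum_{n,m\in N}u_n\,a\,u_m\,b\,a^{-1}u_n^{-1}b^{-1}u_m^{-1}.
\end{equation}

An element of degree $s$ that commutes with $\mathcal{B}_1$ is annihilated by $\epsilon_\chi$ unless $s$ fixes $\chi$. Suppose that $\epsilon_\chi\kappa(q,q')\neq0$. Summing first over $n$ in (\ref{eqn: kappa}), we see that $s=qq'q^{-1}$ fixes $\chi$. Summing first over $m$, we see that $q'q^{-1}q'^{-1}$ fixes $q^{-1}\chi$, which means that $sq^{-1}s^{-1}$ fixes $\chi$. Therefore $q$ and $q'$ both fix $\chi$, and $\epsilon_\chi$ commutes with $\kappa(q,q')$. We apply this to the factors of $T$ in turn. Since $f$ is surjective, $\epsilon_\chi T=0$ unless $Q$ fixes $\chi$.

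Suppose that $Q$ fixes $\chi$. Then $\epsilon_\chi\mathcal{B}$ is the tensor product of $\End(U_\chi)$ with its centralizer. The centralizer is a twisted group algebra of $Q$, with basis $\{v_q\}$ and class $\omega_\chi$, say. For invertible $a,b\in\End(U_\chi)$, Schur's lemma shows that the average of $[u_na,u_mb]$ over $n\in N$ is $d_\chi^{-1}\tr(u_mb)\,b^{-1}u_m^{-1}$. By the orthogonality relations, the average of this over $m\in N$ is the scalar $d_\chi^{-2}$. Hence $\epsilon_\chi\kappa(q,q')=|N|^2d_\chi^{-2}\otimes[v_q,v_{q'}]$, and our sum is
\[
|N|^{2g-1}\sum_{\chi\text{ fixed by }Q}d_\chi^{\,2-2g}\,\omega_\chi(f_*[\Pi]).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm: surface}
Let $f,f':\Pi\to Q$ be epimorphisms onto a profinite group, with $f_*[\Pi]=f'_*[\Pi]$. Then $f'=f\sigma$ for some automorphism $\sigma$ of $\Pi$ that fixes $[\Pi]$.
\end{theorem}
\begin{proof}
Suppose first that $E\to Q$ is an epimorphism of finite groups, and let $c\in H_2(E)$. By Lemma \ref{lem: Frobenius} and Fourier inversion on $H_2(E)$, the maps $f$ and $f'$ have the same number of lifts $h:\Pi\to E$ with $h_*[\Pi]=c$. The same applies to every subgroup of $E$ that maps onto $Q$, and to every class in its second homology. By induction on the order of the subgroup, $f$ and $f'$ have the same number of \emph{surjective} lifts with $h_*[\Pi]=c$.

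Now let $Q$ be arbitrary. For an open normal subgroup $N$ of $\Pi$, consider the epimorphism $\Pi/N\to Q/f(N)$ induced by $f$. Let $X_N$ be the finite set of epimorphisms $\Pi\to\Pi/N$ that lift $f'$ modulo $f(N)$ and take $[\Pi]$ to its natural image. The quotient map is such a lift of $f$, so $X_N$ is non-empty by the first paragraph. A point of $\varprojlim X_N$ is an epimorphism $\sigma:\Pi\to\Pi$ with $f\sigma=f'$ and $\sigma_*[\Pi]=[\Pi]$. It is an automorphism because $\Pi$ is Hopfian.
\end{proof}

Since $H_2(F)=0$, we immediately obtain two useful special cases.

\begin{corollary}\label{cor: lifting}
Any two epimorphisms $\Pi\to F$ differ by an automorphism of $\Pi$ that fixes $[\Pi]$. If $N$ is normal in $F$, then every epimorphism $f:\Pi\to F/N$ with $f_*[\Pi]=0$ lifts to an epimorphism $\Pi\to F$.
\end{corollary}
\begin{proof}
For the second assertion, apply Theorem \ref{thm: surface} to $f$ and the reduction of $\beta_0$ modulo $N$.
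\end{proof}

\section{Uniqueness of splittings}

In this section and the next, we fix an epimorphism $\rho:F\to G$ with kernel $R$. Let $A=R/R'$ be the relation module, and let $P=F\times_GF$.

\subsection{The cycle of a splitting}

For a $G$-module $U$, the usual free resolution for $F$ gives
\[
H_1(F,U)=\Big\{(m_1,\ldots,m_g)\in U^g\ \Big|\ \sum_i(t_i-1)m_i=0\Big\}.
\]
We call the elements of $H_1(F,A)$ \emph{cycles}, and say that a cycle is \emph{full} if its coordinates generate the module $A$.

If $f:X\to Y$ is an epimorphism whose kernel $B$ has cohomological dimension at most one, then the Hochschild--Serre spectral sequence for the cone of $f$ has a single row. It gives a natural isomorphism
\begin{equation}\label{eqn: row}
H_3(f)\cong H_1(Y,B/B').
\end{equation}
Applying this to the second projection $P\to F$ and to $\rho$, both of which have kernel $R$, we obtain
\[
H_2(P)\cong H_1(F,A)\quad\text{and}\quad H_3(G)\cong H_1(G,A).
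\]
For a cycle $c$, let $\tau(c)\in H_3(G)$ correspond to the image of $c$ under the surjection $H_1(F,A)\to H_1(G,A)$.

\begin{definition}
A splitting is in \emph{standard form} if it is $(\alpha,\beta_0)$, where $\rho\alpha=\rho\beta_0$ and the elements $r_i=\alpha(y_i)$ generate $R$ as a normal subgroup of $F$.
\end{definition}

The map $\rho\beta_0$ identifies the fundamental group of such a splitting with $G$. Conversely, suppose that the fundamental group of $(\alpha,\beta)$ has been identified with $G$. By Lemma \ref{lem: Gaschutz} we can arrange that $\rho_\alpha=\rho_\beta=\rho$ without changing the kernels of $\alpha$ and $\beta$. By Corollary \ref{cor: lifting}, an equivalence then makes $\beta=\beta_0$. The splitting is now in standard form, and the identification with $G$ has been respected.

\begin{lemma}\label{lem: cycle}
Let $(\alpha,\beta_0)$ be in standard form, and let $c\in A^g$ be the image of $(r_1,\ldots,r_g)$. Then $c$ is a full cycle, the map $(\alpha,\beta_0):\Pi\to P$ is surjective and takes $[\Pi]$ to $c$, and the fundamental class of the splitting is $\tau(c)$.
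\end{lemma}
\begin{proof}
The image of $\Pi$ maps onto the second factor and contains $\alpha(\ker\beta_0)\times1=R\times1$, so it is $P$. The coordinates of $c$ generate $A$ because the $r_i$ normally generate $R$.

Consider the discrete version of $\beta_0$. Its kernel is free, so the discrete version of (\ref{eqn: row}) identifies $H_2(\Sigma,\Z)\cong\Z$ with the group of cycles that have coefficients in the abelianized kernel. The surface relation shows that $(y_1,\ldots,y_g)$ is such a cycle. It is a generator, since $y_1$ is primitive in $H_1(\Sigma,\Z)$. We fix the sign in (\ref{eqn: row}) once and for all so that it corresponds to $[\Sigma]$. By naturality, $c$ is a cycle and is the image of $[\Pi]$ in $H_2(P)$. Finally, the map (\ref{eqn: class}) factors through the third homology of the cone of $P\to F$, and the naturality of (\ref{eqn: row}) shows that it takes $[\Pi]$ to $\tau(c)$.
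\end{proof}

\subsection{Duality}

For a $G$-module $U$, let $W(U)$ be the image of the restriction $H^1(F,U)\to\Hom_G(A,U)$, and let $K(U)$ be the kernel of $H_1(F,U)\to H_1(G,U)$. A cycle $c=(c_i)$ defines a map
\[
c_U:\Hom_G(A,U)\to H_1(F,U),\qquad \phi\mapsto(\phi(c_i)).
\]

\begin{lemma}\label{lem: diagram}
For every cycle $c$ and finite module $U$, there is a commutative diagram with exact rows
\[
\begin{CD}
0@>>>W(U)@>>>\Hom_G(A,U)@>>>H^2(G,U)@>>>0\\
@.@VVV@VV{c_U}V@VV{\pm\cap\tau(c)}V@.\\
0@>>>K(U)@>>>H_1(F,U)@>>>H_1(G,U)@>>>0.
\end{CD}
\]
\end{lemma}
\begin{proof}
The rows come from the five-term exact sequences. Let $e\in H^2(G,A)$ be the class of the extension $F/R'$. Up to sign, the transgression takes $\phi$ to $\phi_*e$, and the isomorphism $H_3(G)\to H_1(G,A)$, which is a second differential, is cap product with $e$ (cf.\ \cite[\S2.4]{NSW}). The right-hand square commutes because $\phi_*(e\cap\tau(c))=(\phi_*e)\cap\tau(c)$. The left-hand arrow is then induced by $c_U$.
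\end{proof}

When $c$ comes from a splitting, Poincar\'e duality for the surface shows that the left-hand arrow is surjective.

\begin{lemma}\label{lem: duality}
Let $(\alpha,\beta_0)$ be in standard form. For every $G$-module $U$,
\[
K(U)=\{(u(r_1),\ldots,u(r_g))\mid u\in Z^1(F,U)\}.
\]
\end{lemma}
\begin{proof}
Since $Z^1(F,U)\cong U^g$ is compact, we may assume that $U$ is finite. The right-hand side lies in $K(U)$ by Lemma \ref{lem: diagram}. It therefore suffices to show that its index in $H_1(F,U)$ is $|H_1(G,U)|$.

Let $L_\alpha(U)$ and $L_\beta(U)$ be the images of the injections $\alpha^*,\beta_0^*:H^1(F,U)\to H^1(\Pi,U)$. The $y_i$ act trivially on $U$, so the values of a cocycle $v$ on the generators of $\Pi$ are subject only to the relation $\sum_i(t_i-1)v(y_i)=0$. Thus $v\mapsto(v(y_i))$ identifies $H^1(\Pi,U)/L_\beta(U)$ with $H_1(F,U)$. The index that we want is that of $L_\alpha(U)+L_\beta(U)$ in $H^1(\Pi,U)$.

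Surface groups are good, so the cup product pairing of $H^1(\Pi,U)$ with $H^1(\Pi,U^*)$ is perfect. The subgroups $L_\alpha(U)$ and $L_\alpha(U^*)$ are orthogonal, because $F$ has cohomological dimension one. Counting with Euler characteristics gives
\[
|L_\alpha(U)|\,|L_\alpha(U^*)|=|U|^{2g-2}\,|U^G|\,|(U^*)^G|=|H^1(\Pi,U)|,
\]
so each is the full annihilator of the other. The same holds for $L_\beta$. The index is therefore $|L_\alpha(U^*)\cap L_\beta(U^*)|$. A class lies in this intersection exactly when it vanishes on both $\ker\alpha$ and $\ker\beta_0$. So the intersection is $H^1(G,U^*)$, which is dual to $H_1(G,U)$.
\end{proof}

We can now prove the first of our main theorems.

\begin{proof}[Proof of Theorem \ref{introthm: uniqueness}]
Use the given isomorphism to identify both fundamental groups with $G$. Put the splittings in standard form, as $(\alpha_1,\beta_0)$ and $(\alpha_2,\beta_0)$, and let $c_1,c_2$ be their cycles. Since $\tau(c_1)=\tau(c_2)$, we have $c_2-c_1\in K(A)$. By Lemma \ref{lem: duality} there is a cocycle $u\in Z^1(F,A)$ whose restriction $\psi:A\to A$ satisfies $c_2=(1+\psi)c_1$, coordinate by coordinate.

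The formula $t\mapsto u(t)\,t$ defines a homomorphism $F\to F/R'$ over $G$, which induces $1+\psi$ on $A$. It is surjective because $c_2$ is full. By Lemma \ref{lem: Gaschutz} it lifts to an automorphism $\theta$ of $F$, and $\rho\theta=\rho$. The splitting $(\theta\alpha_1,\beta_0)$ is in standard form, has the same kernels as $(\alpha_1,\beta_0)$, and has cycle $c_2$.

By Lemma \ref{lem: cycle}, $(\theta\alpha_1,\beta_0)$ and $(\alpha_2,\beta_0)$ are epimorphisms $\Pi\to P$ with the same class in $H_2(P)$. Theorem \ref{thm: surface} provides an automorphism $\sigma$ of $\Pi$, fixing $[\Pi]$, such that $\theta\alpha_1=\alpha_2\sigma$ and $\beta_0=\beta_0\sigma$. This is an equivalence, and it induces the identity on $G$.
\end{proof}

\section{Existence of splittings}

We construct a splitting in three steps. We find its cycle, then define $\alpha$ modulo $R'$, and finally lift $\alpha$ to $F$ in such a way that the $\alpha(y_i)$ normally generate $R$.

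\subsection{Abelian chief factors}

\begin{proposition}\label{prop: full}
A class $\tau\in H_3(G)$ equals $\tau(c)$ for some full cycle $c$ if and only if conditions (\ref{item: orders}) and (\ref{item: cap}) of Theorem \ref{introthm: existence} hold.
\end{proposition}
\begin{proof}
A cycle $c$ is full exactly when $c_V$ is injective for every simple module $V$. For such $V$, the groups $H^1(F,V)$ and $H_1(F,V)$ have the same order, so (\ref{item: orders}) says that $|W(V)|=|K(V)|$. Note also that $K(V)$ is dual to $W(V^*)$.

Suppose that $c$ is full. By Lemma \ref{lem: diagram}, $|W(V)|\leq|K(V)|=|W(V^*)|$ for every simple $V$. Exchanging $V$ and $V^*$ gives equality, which is (\ref{item: orders}). The left-hand arrow of the diagram is now bijective and the middle arrow is injective. So the right-hand arrow is injective, which is (\ref{item: cap}).

Conversely, suppose that both conditions hold, and take any cycle $c$ with $\tau(c)=\tau$. We are free to add elements of $K(A)$ to $c$. For simple $V$, put $D=\End_G(V)$. The $D$-vector space $\Hom_G(A,V)$ is finite, by (\ref{item: cap}) and the top row of the diagram. The largest quotient of $A$ that is a sum of copies of $V$ is
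\[
A_V=\Hom_D(\Hom_G(A,V),V),
\]
and $A$ maps onto the product of the $A_V$ over all isomorphism classes of $V$. By the five-term sequence, $K(U)$ is the image of $A\,\wh\otimes\,U$ in $H_1(F,U)$, so the additive functor $K$ preserves surjections. By compactness, $K(A)$ therefore maps onto
\[
\prod_VK(A_V)=\prod_V\Hom_D(\Hom_G(A,V),K(V)).
\]
In other words, we can add to each $c_V$ an arbitrary $D$-linear map with values in $K(V)$, for all $V$ at once. By (\ref{item: orders}) we can do this so that every $c_V$ restricts to a bijection $W(V)\to K(V)$. By (\ref{item: cap}) and Lemma \ref{lem: diagram}, every $c_V$ is then injective.
\end{proof}

\begin{lemma}\label{lem: abelian step}
Let $c$ be a full cycle. There is an epimorphism $\alpha_0:\Pi\to F$ with $\rho\alpha_0=\rho\beta_0$ such that $(\alpha_0(y_i))$ maps to $c$ in $A^g$.
\end{lemma}
\begin{proof}
Lift the coordinates of $c$ to elements $r_i\in R$. Since $c$ is a cycle, $\prod_i[t_i,r_i]$ lies in $R'$. For $a_1,\ldots,a_g\in R$ we have
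\[
\prod_i[a_it_i,r_i]\equiv\prod_i[a_i,t_ir_it_i^{-1}]\cdot\prod_i[t_i,r_i]\pmod{[R',F]}.
\]
The commutator pairing $A\times A\to R'/[R',F]$ is bilinear and $G$-invariant, and its values generate the target. The elements $t_ir_it_i^{-1}$ generate $A$ as a module. It follows that the first product on the right defines a surjective homomorphism $A^g\to R'/[R',F]$. We can therefore choose the $a_i$ so that $\prod_i[a_it_i,r_i]\in[R',F]$.

Define $\bar\alpha:\Pi\to F/R'$ by $x_i\mapsto a_it_i$ and $y_i\mapsto r_i$. Its image maps onto $G$ and contains module generators of $A$, so $\bar\alpha$ is surjective. In $H_2(F/R')=R'/[R',F]$, the class $\bar\alpha_*[\Pi]$ is represented up to sign by $\prod_i[a_it_i,r_i]$, so it vanishes. By Corollary \ref{cor: lifting}, $\bar\alpha$ lifts to an epimorphism $\alpha_0:\Pi\to F$.
\end{proof}

\subsection{Non-abelian chief factors}

The fundamental group of $(\alpha_0,\beta_0)$ maps onto $G$ with perfect kernel. To remove the kernel we shall change $\alpha_0$, while keeping its reduction modulo $R'$.

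Put $H=F/R'$, and let $\bar\alpha,\bar\beta:\Pi\to H$ be the reductions of $\alpha_0$ and $\beta_0$. We regard $\Pi$ as a group over $G$ by means of $\rho\beta_0$. Let $\mathcal{N}$ be the set of normal subgroups $N$ of $F$, contained in $R$, such that $R/N$ is a non-abelian minimal normal subgroup of $F/N$. If $\mathcal{N}$ is non-empty then $g\geq2$. For $N\in\mathcal{N}$, put
\[
E_N=F/N,\qquad S_N=R/N,\qquad \wt E_N=F/[N,R],\qquad \wt S_N=R'/[N,R].
\]
The group $S_N$ is finite and perfect, so $NR'=R$ and $F/(N\cap R')=H\times_GE_N$. Hopf's formula for $R/N$ gives an extension
\begin{equation}\label{eqn: extension}
1\to H_2(S_N)\to\wt E_N\to H\times_GE_N\to1.
\end{equation}
It also shows that $\wt S_N$, which is the kernel of $\wt E_N\to H$, is the universal central extension of $S_N$. In particular, $H_1(\wt S_N)=H_2(\wt S_N)=0$.

\begin{definition}
Let $\gamma:\Pi\to E_N$ be a homomorphism over $G$. We call $\gamma$ \emph{admissible} if $(\bar\alpha,\gamma):\Pi\to H\times_GE_N$ lifts to $\wt E_N$. We call it \emph{degenerate} if it factors through $\beta_0$.
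\end{definition}

The reduction of $\alpha_0$ modulo $N$ is an admissible epimorphism, and the problem is that it may be degenerate. The next lemma supplies enough replacements.

\begin{lemma}\label{lem: replacements}
Let $N\in\mathcal{N}$, and suppose that some degenerate epimorphism $\Pi\to E_N$ over $G$ is admissible. Then there are at least as many admissible, non-degenerate epimorphisms $\Pi\to E_N$ over $G$ as there are epimorphisms $F\to E_N$ over $G$.
\end{lemma}
\begin{proof}
Write $E=E_N$, $S=S_N$ and $Z=H_2(S)$. The given epimorphism is $\gamma_0=\theta\beta_0$, where $\theta:F\to E$ is an epimorphism over $G$. Its kernel $N_1=\ker\theta$ belongs to $\mathcal{N}$. We use $\theta$ to identify $E_{N_1}$ with $E$, and write $\wt E=\wt E_{N_1}$ and $\wt S=\wt S_{N_1}$.

We first claim that a homomorphism $\gamma:\Pi\to E$ over $G$ is admissible if and only if $(\bar\beta,\gamma)$ lifts to $\wt E$. The extensions (\ref{eqn: extension}) for $N$ and $N_1$ define classes $o,o_1\in H^2(H\times_GE,Z)$. In both cases the action on $Z$ is induced by conjugation on $S$, and the restriction to $S$ is the class of the universal central extension. Pull these classes back to $H\times_GH\times_GE$, using the first copy of $H$ for $o$ and the second for $o_1$. Their difference vanishes on the normal subgroup $S$. Since $H^1(S,Z)=0$, the difference is inflated from the quotient $H\times_GH$. Hence
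\[
(\bar\alpha,\gamma)^*o-(\bar\beta,\gamma)^*o_1\in H^2(\Pi,Z)
\]
does not depend on $\gamma$. Both terms vanish when $\gamma=\gamma_0$: the first by hypothesis, and the second because $\beta_0$ provides a lift. This proves the claim.

By Corollary \ref{cor: lifting}, we can change the generators of $\Pi$ so that it has the presentation
\[
\Big\langle a_1,a_2,b_1,b_2,x_3,y_3,\ldots,x_g,y_g\ \Big|\ [a_1,a_2][b_2,b_1]\prod_{i\geq3}[x_i,y_i]\Big\rangle
\]
and $\beta_0$ is given by $a_i,b_i,x_i\mapsto t_i$ and $y_i\mapsto1$. We use these generators for the rest of this proof.

Let $C$ be the centralizer of $S$ in $E$. The finite group $L=E/C$ has $S$ as its unique minimal normal subgroup, and $d(L)\leq g$. Among the $|S|^g$ lifts of $(\rho(t_i))$ to $E^g$, let $n$ be the number whose images generate $L$. Theorem \ref{thm: CFSG}(a) gives $n\geq|S|^g/2$. There are at most $n$ epimorphisms $F\to E$ over $G$, so it suffices to find $n$ admissible, non-degenerate epimorphisms.

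Let $\mathcal{T}\subseteq\wt E^g$ be the set of lifts of $(t_i)\in H^g$ whose images generate $L$, so that $|\mathcal{T}|=n|Z|^g$. The function $(e_i)\mapsto([e_1,e_2],e_3,\ldots,e_g)$ takes at most $|\wt S|^{g-1}$ values on $\mathcal{T}$. By the Cauchy--Schwarz inequality, there are at least $|\mathcal{T}|^2/|\wt S|^{g-1}$ ordered pairs $(e,e')\in\mathcal{T}^2$ on which it agrees. Each such pair defines a lift of $\bar\beta$ to $\wt E$, by
\[
a_i\mapsto e_i,\quad b_i\mapsto e'_i\quad(i=1,2),\qquad x_i\mapsto e_i,\quad y_i\mapsto1\quad(i\geq3).
\]
The induced map $\gamma:\Pi\to E$ is admissible by the claim, and its image maps onto $L$. A given $\gamma$ arises from at most $|Z|^{g+2}$ pairs. So the number of distinct $\gamma$ obtained is at least
\[
\frac{n^2|Z|^{2g}}{(|S||Z|)^{g-1}|Z|^{g+2}}=n\cdot\frac{n}{|S|^g}\cdot\frac{|S|}{|Z|}\geq2n,
\]
where we have used both parts of Theorem \ref{thm: CFSG}. At most $n$ of them are degenerate.

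It remains to check that the others are surjective. The image $X$ of any of our maps $\gamma$ satisfies $XS=E$ and $XC=E$. The subgroup $X\cap S$ is normalized by $X$ and by $C$, so it is either $S$ or trivial. In the first case $X=E$. In the second case $X\to G$ is an isomorphism, so $\gamma$ factors through $\rho\beta_0$ and is degenerate.
\end{proof}

\begin{lemma}\label{lem: selection}
There are admissible, non-degenerate epimorphisms $\gamma_N:\Pi\to E_N$ over $G$, one for each $N\in\mathcal{N}$, with pairwise distinct kernels.
\end{lemma}
\begin{proof}
Start with the reductions of $\alpha_0$, which are admissible and have distinct kernels. Partition $\mathcal{N}$ according to the isomorphism type of $E_N$ over $G$. Epimorphisms belonging to different classes cannot have the same kernel, so we can treat each class separately.

Consider the class of a group $E$. The finite group $\Aut_G(E)$ of automorphisms over $G$ acts freely on the epimorphisms onto $E$ over $G$, and two of these lie in the same orbit exactly when they have the same kernel. So the class is finite, of size $k$ say, and there are $k|\Aut_G(E)|$ epimorphisms $F\to E$ over $G$. If $\gamma_N$ is degenerate, then Lemma \ref{lem: replacements} provides admissible, non-degenerate epimorphisms onto $E_N$ with at least $k$ distinct kernels. Replace $\gamma_N$ by one whose kernel differs from those currently assigned to the other $k-1$ members of the class. After at most $k$ replacements, no member of the class is degenerate.
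\end{proof}

We now have everything that we need to assemble the splitting.

\begin{proof}[Proof of Theorem \ref{introthm: existence}]
If a splitting exists then $G$ is a quotient of $F$, so $d(G)\leq g$. Put the splitting in standard form. Conditions (\ref{item: orders}) and (\ref{item: cap}) then follow from Lemma \ref{lem: cycle} and Proposition \ref{prop: full}.

Conversely, suppose that the conditions hold, and choose $\rho:F\to G$. Take a full cycle $c$ with $\tau(c)=\tau$ from Proposition \ref{prop: full}, an epimorphism $\alpha_0$ from Lemma \ref{lem: abelian step}, and maps $\gamma_N$ from Lemma \ref{lem: selection}. Let $\wt H$ be the fibre product over $H$ of all the groups $\wt E_N$, so that
\[
1\to\prod_{N\in\mathcal{N}}\wt S_N\to\wt H\to H\to1
\]
is exact. The kernel has trivial $H_1$ and $H_2$, so $H_2(\wt H)\to H_2(H)$ is an isomorphism. Since the kernel is a perfect central extension of $\prod_NS_N$, none of its proper subgroups maps onto $\prod_NS_N$. By Lemma \ref{lem: CRT}, $R'$ therefore maps onto the kernel, and so the natural map $F\to\wt H$ is surjective.

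Choose a lift of each $(\bar\alpha,\gamma_N)$ to $\wt E_N$. Together these give a lift $\wt\alpha:\Pi\to\wt H$ of $\bar\alpha$. Let $B$ be the kernel of $\Pi\to G$. Then $\bar\alpha(B')=1$, and $B'$ maps onto $\prod_NS_N$ by Lemma \ref{lem: CRT}, since the $\gamma_N$ have distinct kernels. As before, it follows that $\wt\alpha$ is surjective. The class $\wt\alpha_*[\Pi]$ vanishes, because its image $\bar\alpha_*[\Pi]$ in $H_2(H)$ does. By Corollary \ref{cor: lifting}, $\wt\alpha$ lifts to an epimorphism $\alpha:\Pi\to F$, and $\rho\alpha=\rho\beta_0$.

Suppose that the elements $\alpha(y_i)$ do not normally generate $R$. Then they all lie in a subgroup $N$ that is maximal among the normal subgroups of $F$ properly contained in $R$. The quotient $R/N$ is not abelian, because $(\alpha(y_i))$ maps to the full cycle $c$. So $N\in\mathcal{N}$, and $\gamma_N$ kills every $y_i$. This contradicts the fact that $\gamma_N$ is non-degenerate. Hence $(\alpha,\beta_0)$ is a splitting in standard form, and its fundamental class is $\tau(c)=\tau$ by Lemma \ref{lem: cycle}.
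\end{proof}

\section{Poincar\'e duality groups}

Following Symonds and Weigel \cite{SyW}, a profinite group $G$ is \emph{$PD^3$ at $p$} if it has type $p$-$FP_\infty$, if $cd_p(G)=3$, and if $H^*(G,\Z_p[[G]])$ is a single copy of $\Z_p$ in degree three. It is \emph{orientable} at $p$ if it acts trivially on this copy. In that case $H_3(G,\Z_p)\cong\Z_p$, and cap product with a generator gives isomorphisms $H^i(G,U)\cong H_{3-i}(G,U)$ for all finite $p$-primary modules $U$.

\begin{proof}[Proof of Theorem \ref{introthm: PD3}]
Let $G$ be a finitely generated, orientable profinite $PD^3$ group, let $\tau$ generate $H_3(G)$, and let $V$ be a simple module of characteristic $p$. If $p$ does not divide the order of $G$, then the homology and cohomology of $V$ vanish in positive degrees, and conditions (\ref{item: orders}) and (\ref{item: cap}) are empty. (Such primes are disregarded in the hypothesis on Euler characteristics, just as they are in the definition of a profinite $PD^3$ group.) Otherwise (\ref{item: cap}) holds by duality. Since $V$ is simple, $H^0(G,V)$ and $H_0(G,V)$ have the same dimension, so
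\[
\chi(G,V)=\dim H_1(G,V)-\dim H^1(G,V).
\]
Thus (\ref{item: orders}) is equivalent to $\chi(G,V)=0$. The first part of the theorem now follows from Theorems \ref{introthm: uniqueness} and \ref{introthm: existence}.

For the second part, the condition is necessary by definition. To see that it is sufficient, take a splitting in standard form. For a module $U$, consider the complex
\[
\mathcal{C}(U):\qquad 0\to U\to Z^1(F,U)\to U^g\to U\to0,
\]
whose maps are the coboundary, $u\mapsto(u(r_i))$ and $(m_i)\mapsto\sum_i(t_i-1)m_i$. From left to right, its homology groups are
\[
H^0(G,U),\quad H^1(G,U),\quad H_1(G,U),\quad H_0(G,U).
\]
The second identification holds because the $r_i$ normally generate $R$, and the third is Lemma \ref{lem: duality}.

Put $\Lambda=\Z_p[[G]]$, and suppose that $H^0(G,\Lambda)=H^1(G,\Lambda)=0$. Then $\mathcal{C}(\Lambda)$ is a resolution of $\Z_p$ by finitely generated free right $\Lambda$-modules. So $G$ has type $p$-$FP_\infty$ and $cd_p(G)\leq3$. For finite $p$-primary $U$ we have $\mathcal{C}(U)=\mathcal{C}(\Lambda)\otimes_\Lambda U$, which gives natural isomorphisms $H_3(G,U)\cong H^0(G,U)$ and $H_2(G,U)\cong H^1(G,U)$. Dually, $H^3(G,U)\cong H_0(G,U)$ and $H^2(G,U)\cong H_1(G,U)$. Passing to the limit over the finite quotients of $\Lambda$, we find that $H^2(G,\Lambda)=0$ and that $H^3(G,\Lambda)$ is $\Z_p$ with the trivial action.
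\end{proof}

Theorem \ref{introthm: existence} needs less than full duality, so it applies to completions of discrete Poincar\'e duality groups without any assumption of goodness.

\begin{corollary}\label{cor: discrete}
Let $\Gamma$ be an orientable discrete $PD^3$ group, or the fundamental group of an orientable Poincar\'e 3-complex. Then $\wh\Gamma$ has a profinite Heegaard splitting of every positive genus $g\geq d(\wh\Gamma)$.
\end{corollary}
\begin{proof}
Let $X$ be $K(\Gamma,1)$ or the given complex, and let $\tau\in H_3(\wh\Gamma)$ be the image of $[X]$. For a finite module $V$, the natural maps identify $H^1$ and $H_1$ of $X$ with those of $\wh\Gamma$, and embed $H^2(\wh\Gamma,V)$ in $H^2(X,V)$. Condition (\ref{item: cap}) therefore follows from duality for $X$.

The chain complex of the universal cover of $X$ is equivalent to a finite complex of finitely generated projective $\Z\Gamma$-modules. By Swan's theorem \cite{Swan}, a finitely generated projective module over the integral group ring of a finite group becomes free modulo each prime. Hence $\chi(X,V)=\chi(X)\dim V=0$ for every simple $V$. As in the previous proof, this gives (\ref{item: orders}).
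\end{proof}

We finish with two examples. The first shows that the obstruction in Theorem \ref{introthm: PD3} does occur.

\begin{example}\label{eg: Euler}
Let $\zeta\in\Z_{29}$ be a primitive seventh root of unity. Let $G=(\Z_{29}^3\rtimes\Z_7)\times\Z_7^2$, where a generator of $\Z_7$ acts by the diagonal matrix with entries $\zeta,\zeta^2,\zeta^4$. This matrix has determinant one, and the Sylow subgroups of $G$ are $\Z_{29}^3$ and $\Z_7^3$. The group $G$ is virtually abelian, and is an orientable $PD^3$ group at both primes. Let $V$ be $\F_{29}$, with the generator acting as $\zeta$. Then $H^1(G,V)\neq0$, whereas $H^1(G,V^*)=0$. So (\ref{item: orders}) fails, and $G$ has no Heegaard splitting.
\end{example}

The second shows that groups with Heegaard splittings need not be limits of 3-manifold groups.

\begin{example}\label{eg: parity}
Let $p$ be odd, embed the quaternion group $Q_8$ in $SL_2(\Z_p)$, and let $G=(\Z_p^2\rtimes Q_8)\times\Z_p$. Let $\tau$ generate $H_3(G)\cong\Z_p\times\Z/8$. In characteristic $p$, conditions (\ref{item: orders}) and (\ref{item: cap}) hold because $G$ is an orientable $PD^3$ group at $p$ whose simple modules are self-dual. In characteristic two, only the trivial simple module has any cohomology, and the conditions are those for the manifold $S^3/Q_8$. So $G$ has a Heegaard splitting. However, the symplectic module $V=\F_p^2$ has $\dim H^1(G,V)=1$. Sawin and Wood \cite{SW} show that this dimension is even for closed, orientable 3-manifold groups and their limits.
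\end{example}

\begin{thebibliography}{NSW08}

\bibitem[BJP08]{BJP} J.~S. Birman, D.~Johnson and A.~Putman, Symplectic Heegaard splittings and linked abelian groups, in \emph{Groups of diffeomorphisms}, Adv. Stud. Pure Math. 52 (2008), 135--220.

\bibitem[BZ84]{BZ} M.~Boileau and H.~Zieschang, Heegaard genus of closed orientable Seifert 3-manifolds, \emph{Invent. Math.} 76 (1984), 455--468.

\bibitem[DL13]{DL} E.~Detomi and A.~Lucchini, Probabilistic generation of finite groups with a unique minimal normal subgroup, \emph{J. Lond. Math. Soc.} (2) 87 (2013), 689--706.

\bibitem[DT06]{DT} N.~M. Dunfield and W.~P. Thurston, Finite covers of random 3-manifolds, \emph{Invent. Math.} 166 (2006), 457--521.

\bibitem[GLS98]{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[HTT09]{HTT} J.~Hass, A.~Thompson and W.~Thurston, Stabilization of Heegaard splittings, \emph{Geom. Topol.} 13 (2009), 2029--2050.

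\bibitem[Jac69]{Jaco} W.~Jaco, Heegaard splittings and splitting homomorphisms, \emph{Trans. Amer. Math. Soc.} 144 (1969), 365--379.

\bibitem[Lab67]{Labute} J.~P. Labute, Classification of Demushkin groups, \emph{Canad. J. Math.} 19 (1967), 106--132.

\bibitem[Li13]{Li} T.~Li, Rank and genus of 3-manifolds, \emph{J. Amer. Math. Soc.} 26 (2013), 777--829.

\bibitem[Liu23]{Liu} Y.~Liu, Finite-volume hyperbolic 3-manifolds are almost determined by their finite quotient groups, \emph{Invent. Math.} 231 (2023), 741--804.

\bibitem[Liv85]{Livingston} C.~Livingston, Stabilizing surface symmetries, \emph{Michigan Math. J.} 32 (1985), 249--255.

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[RZ10]{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, second edition, Springer, 2010.

\bibitem[SW24]{SW} W.~Sawin and M.~M. Wood, Finite quotients of 3-manifold groups, \emph{Invent. Math.} 237 (2024), 349--440.

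\bibitem[Sta66]{Stallings} J.~Stallings, How not to prove the Poincar\'e conjecture, in \emph{Topology Seminar, Wisconsin, 1965}, Ann. of Math. Stud. 60 (1966), 83--88.

\bibitem[Swa60]{Swan} R.~G. Swan, Induced representations and projective modules, \emph{Ann. of Math.} (2) 71 (1960), 552--578.

\bibitem[SyW00]{SyW} P.~Symonds and T.~Weigel, Cohomology of $p$-adic analytic groups, in \emph{New horizons in pro-$p$ groups}, Progr. Math. 184 (2000), 349--410.

\bibitem[Tur90]{Turaev90} V.~G. Turaev, Three-dimensional Poincar\'e complexes: homotopy classification and splitting, \emph{Math. USSR-Sb.} 67 (1990), 261--282.

\bibitem[Tur09]{Turaev09} V.~Turaev, On certain enumeration problems in two-dimensional topology, \emph{Math. Res. Lett.} 16 (2009), 515--529.

\bibitem[Wal04]{Wall} C.~T.~C. Wall, Poincar\'e duality in dimension 3, in \emph{Proceedings of the Casson Fest}, Geom. Topol. Monogr. 7 (2004), 1--26.

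\bibitem[WZ17]{WZ17} H.~Wilton and P.~Zalesskii, Distinguishing geometries using finite quotients, \emph{Geom. Topol.} 21 (2017), 345--384.

\bibitem[WZ19]{WZ19} H.~Wilton and P.~Zalesskii, Profinite detection of 3-manifold decompositions, \emph{Compos. Math.} 155 (2019), 246--259.

\bibitem[Xu26]{Xu} X.~Xu, Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb{C})$, arXiv:2608.07350, 2026.

\end{thebibliography}

\end{document}
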